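\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\begin{document}

\title{Detection of gravitational waves at the quantum limit\\ with a secret-key link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an optical link distributing a secret key can detect gravitational waves as well as any instrument that uses the same lossy optical modes. Local measurements and one public message reproduce the error probabilities of an arbitrary detector, for deterministic and stochastic sources alike. The same run yields a key that is secure against general attacks and, if loss is the only noise, falls short of capacity by a fixed number of bits. For a weak, random-phase background of unknown strength we find the exact trade-off between key rate and detection exponent. Separated observers reach the quantum-limited exponent if and only if the background adds no more noise than is needed to break the entanglement of the link.
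\vskip 2ex
\centerline{PACS numbers: 04.80.Nn, 03.67.Dd, 03.67.Hk, 42.50.Dv}
\end{abstract}

\maketitle

\noindent Entanglement-based cryptography lets two distant observers notice a disturbance of the light that passes between them~\cite{ekert}. Tamburini, Bassett and Ungarelli pointed out that a gravitational wave is such a disturbance, and proposed to look for it in the statistics of the keys~\cite{tbu,tbu2}. They called the device a Quantum Entangled STate (QUEST) detector. Their sensitivity estimate retained only the noise of the polarizers, and they left open whether such a device could equal an interferometer. Proposals using photon pairs continue to appear~\cite{hari}.

The quantum limits to detection are now well understood~\cite{tn,pl,tw}. On a lossy link, the limit for a stochastic signal is reached by sending half of a two-mode squeezed state, recombining it with the stored half, undoing the squeezing and counting photons~\cite{tw,sz,g1,g2}. This requires both halves in one laboratory, and it consumes the entanglement. A homodyne Bell measurement does much worse on weak signals~\cite{sz}. There is numerical evidence that non-Gaussian probes with no stored half approach the same Fisher information~\cite{g1}, but these schemes produce no key either.

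The limits to key distribution are equally well known. A mode that loses a fraction $\eta$ of its light can carry $\ln(1/\eta)$ nats of key and no more~\cite{rev,plob}, and finite-length bounds exist in both directions~\cite{wtb,mele}. Trade-offs between sensing and communication have been studied for classical messages on bosonic channels~\cite{mns,erdogan} and for secrecy on classical channels~\cite{guo}. To our knowledge it has not been shown that one protocol can reach the detection limit and the key limit together.

In this letter we construct such a protocol. Theorem~1 turns any detector into a key distribution protocol with almost the same error probabilities. Theorem~2 shows that the error term in this conversion is necessary, which fixes the trade-off between key and detection. Theorem~3 shows where separated observers cease to be optimal.

Consider a link on which Alice sends $m$ optical modes to Bob. Mode $k$ has known transmissivity $\tau_k\in(0,1)$ and loss $\eta_k=1-\tau_k$, and it arrives as
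\begin{equation}
b_k=\sqrt{\tau_k}\,b_k^{\rm in}+\sqrt{\eta_k}\,v_k+\alpha_k ,
\label{link}
\end{equation}
where $v_k$ is in its vacuum state. The complex amplitudes $\alpha=(\alpha_1,\dots,\alpha_m)$ are classical. They contain the wave together with any seismic or thermal noise. We call the link \emph{quiet} when $\alpha=0$, and write
\begin{equation}
C=\sum_k\ln(1/\eta_k)
\end{equation}
for its key capacity.

Equation~(\ref{link}) is the usual linear model with radiation pressure neglected~\cite{sz,g1}. For example, let the modes be sidebands, at offsets $\nu_k$, of a bright carrier with angular frequency $\omega_0$ and received photon rate $\Gamma$. Let the stations fall freely a distance $L$ apart. A wave $h(t)$ at normal incidence, polarized along the link, modulates the phase of the carrier. To first order in $h$, over an observing time $T$,
\begin{equation}
\alpha_k=i\sqrt{\frac{\Gamma}{T}}\int_0^T\!dt\,e^{2\pi i\nu_kt}\,
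\frac{\omega_0}{2}\int_{t-L/c}^{t}\!dt'\,h(t') .
\label{coupling}
\end{equation}
Other geometries, and the dark port of an interferometer, change the linear map from $h$ to $\alpha$. The theorems below use only Eq.~(\ref{link}).

By a \emph{detector} we mean any procedure that uses each mode once and then does or does not raise an alarm. It may use unlimited energy, perfect memories, feedback and joint measurements. Its \emph{response} $f(\alpha)$ is the probability of no alarm. Averaging $f$ over a signal gives the miss probability, and averaging $1-f$ over the noise gives the false alarm probability.

The term $\alpha_k$ in Eq.~(\ref{link}) can be produced by placing $v_k$ in the coherent state of amplitude $\hat\alpha_k=\alpha_k/\sqrt{\eta_k}$. Everything else in the detector is independent of $\alpha$. Hence, as observed in Ref.~\cite{tw}, there is an operator $\Lambda$ with
\begin{equation}
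f(\alpha)=\bra{\hat\alpha}\Lambda\ket{\hat\alpha},\qquad 0\le\Lambda\le1 .
\label{effect}
\end{equation}

By a \emph{QUEST protocol} we mean a detector in which Alice and Bob stay apart. Each has a trusted laboratory with a lossless memory. Besides the $m$ modes, they exchange only finitely many authenticated public messages from finite alphabets. If there is no alarm, each outputs a key with $d$ possible values. Measuring a pair of $d$-level systems in the state
\begin{equation}
\ket{\Phi}=d^{-1/2}\sum_{j=1}^d\ket{j}\ket{j}
\end{equation}
gives a perfect key. We say that a pair \emph{passes} if a projective test for $\Phi$ would succeed.

Let $P_0$ be the distribution of $\alpha$ in the absence of a wave, and put $\omega=\int\ket{\hat\alpha}\bra{\hat\alpha}\,dP_0$. Let $\delta_r$ be one minus the sum of the $r$ largest eigenvalues of $\omega$. For a quiet link $\delta_1=0$.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $f$ be the response of any detector. Let $r$ and $d$ be positive integers, let $\zeta>0$, and put $x=r\,d\,e^{-C}$. There is a QUEST protocol with a finite-energy source, in which Bob sends one message and Alice announces whether there is an alarm, with the following properties.}

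\emph{(a) Its response obeys $f'(\alpha)\le f(\alpha)+x+\zeta$ for every $\alpha$.}

\emph{(b) Under $P_0$, it raises no alarm and leaves a pair of $d$-level systems that passes, with probability at least $\int f\,dP_0-\delta_r-3\sqrt x-\zeta$.}

\emph{(c) Whatever an eavesdropper does to the light, the probability that it raises no alarm and leaves a pair that fails is at most $2x+\zeta$.}
\medskip

Property (c) gives security against general attacks. Put $\epsilon=2x+\zeta$, and let $\rho$ be the unnormalized state of the pair and Eve when there is no alarm. Projecting the pair onto $\Phi$ changes $\rho$ by at most $2\sqrt\epsilon$ in trace norm and removes weight at most $\epsilon$. So $\rho$ is within $2\sqrt\epsilon+\epsilon$ of $\ket\Phi\bra\Phi\otimes\rho_{\rm Eve}$.

The proof rests on the following lemma. Its random measurement is adapted from state merging~\cite{how} and Gaussian random codes~\cite{hsw}. The idea that one set of random checks can both test and protect entanglement goes back to Refs.~\cite{lc,barnum}. What we need in addition is that the test reproduces a prescribed joint measurement on every input state.

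\medskip
\noindent\textbf{Lemma.} \emph{Let $Q$ be a projector on a finite-dimensional space $H_A\otimes H_B$, with $\Tr_BQ\le(x/d)\,1$. There are a measurement by Bob, independent of $Q$, and an operation by Alice, depending on his outcome, which either raise an alarm or leave a pair of $d$-level systems. For every input $\rho\ge0$ of trace at most one, with $q=\Tr Q\rho$,}
\begin{equation}
P(\text{no alarm})\le q+x,\quad
P(\text{no alarm, pass})\ge q-2\sqrt{2x},\quad
P(\text{no alarm, fail})\le2x .
\label{three}
\end{equation}

\noindent\emph{Proof.} Let $g=(g_1,\dots,g_d)$ be random vectors in $H_B$ with independent coordinates. Each coordinate is $0$ with probability $1/2$, and takes each of the values $\pm\sqrt2$, $\pm i\sqrt2$ with probability $1/8$. Expanding in coordinates gives, as for complex Gaussian vectors,
\begin{equation}
\mathbb E\,\ket{g_i}\bra{g_j}=\delta_{ij}1,\qquad
\mathbb E\,\bra{g_i}Q\ket{g_i}\otimes\ket{g_j}\bra{g_j}=\Tr_BQ\otimes1+\delta_{ij}Q .
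\label{moments}
\end{equation}
Put $\mathsf B_g=d^{-1/2}\sum_j\ket j\bra{g_j}$. Then $\mathbb E\,\mathsf B_g^\dagger\mathsf B_g=1$, so the operators $\sqrt{P(g)}\,\mathsf B_g$ define a measurement. Bob performs it, keeps the $d$-level output and announces $g$.

Let $J$ be the inclusion of the range $\mathcal Q$ of $Q$ in $H_A\otimes H_B$. Define $M:\mathbb C^d\otimes\mathcal Q\to H_A$ by $M(\ket j\otimes e)=\bra{g_j}Je$, and put $G=M^\dagger M$. Since $MM^\dagger=\sum_j\bra{g_j}Q\ket{g_j}$, Eq.~(\ref{moments}) gives
\begin{equation}
\mathbb E\,G=1,\qquad
\mathbb E\,MM^\dagger\otimes\mathsf B_g^\dagger\mathsf B_g=Q+d\,\Tr_BQ\otimes1\le Q+x .
\label{wick}
\end{equation}
Alice uses $\mathsf A_g=\min(1,G^{-1/2})\,M^\dagger$, for which $\mathsf A_g^\dagger\mathsf A_g=\min(MM^\dagger,1)$. She performs the measurement with Kraus operators $\mathsf A_g$ and $(1-\mathsf A_g^\dagger\mathsf A_g)^{1/2}$. On the first outcome she keeps $\mathbb C^d$ and discards $\mathcal Q$. On the second she raises the alarm. As $\mathsf A_g^\dagger\mathsf A_g\le MM^\dagger$, the first bound in (\ref{three}) follows from (\ref{wick}).

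For the other two bounds, purify $\rho$ to a vector $\psi=Je+\psi_\perp$, where $Q\psi_\perp=0$, $\|e\|^2=q$ and $\|\psi_\perp\|^2\le1-q$. The purifying system is understood to be part of $e$ and $\psi_\perp$. Write $\|\cdot\|_*$ for the root mean square norm over $g$. Equation~(\ref{wick}) gives
\[
\|(\mathsf A_g\otimes\mathsf B_g)\psi_\perp\|_*^2\le x(1-q).
\]
The definition of $M$ gives $(1\otimes\mathsf B_g)Je=M(\Phi\otimes e)$, where $M$ acts on Alice's half of $\Phi$ and on $e$. Hence
\[
(M^\dagger\otimes\mathsf B_g)Je=G(\Phi\otimes e),\qquad
(\mathsf A_g\otimes\mathsf B_g)Je=\min(G,\sqrt G)(\Phi\otimes e).
\]
By the first of these identities and both parts of (\ref{wick}),
\[
\|(G-1)(\Phi\otimes e)\|_*^2=\|G(\Phi\otimes e)\|_*^2-q\le xq .
\]
Since $|\min(y,\sqrt y)-1|\le|y-1|$ for $y\ge0$, we obtain
\begin{equation}
\|(\mathsf A_g\otimes\mathsf B_g)\psi-\Phi\otimes e\|_*\le\sqrt{xq}+\sqrt{x(1-q)}\le\sqrt{2x}.
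\end{equation}
The component of the output orthogonal to $\Phi$ therefore has norm at most $\sqrt{2x}$. The component along $\Phi$ has norm at least $\sqrt q-\sqrt{2x}$. These give the remaining bounds. \hfill$\square$
\medskip

\noindent\emph{Proof of Theorem 1.} We first reduce the rank of the operator $\Lambda$ in Eq.~(\ref{effect}). Let $\Pi$ project onto the $r$ leading eigenvectors of $\omega$, and let $R$ project onto the range of $\Lambda^{1/2}\Pi$. Then $\Lambda'=\Lambda^{1/2}R\Lambda^{1/2}$ has rank at most $r$, and it obeys $0\le\Lambda'\le\Lambda$ and $\Lambda'\Pi=\Lambda\Pi$. As $\Pi$ commutes with $\omega$,
\begin{equation}
\Tr\Lambda'\omega\ge\Tr\Lambda'\Pi\omega=\Tr\Lambda\Pi\omega\ge\int f\,dP_0-\delta_r .
\label{rank}
\end{equation}
By its spectral decomposition, $\Lambda'$ is a finite convex combination of projectors $\Pi_l$ of rank at most $r$, one of which may be zero. Alice draws $l$ with the corresponding probabilities.

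For each $k$, Alice prepares a two-mode squeezed vacuum with $N$ photons per mode. She sends $b_k^{\rm in}$ and stores the idler $a_k$. This state is annihilated by $b_k^{\rm in}-\sqrt{N/(N+1)}\,a_k^\dagger$. With $\mu_k=\tau_kN/(N+1)$, define the independent bosonic modes
\begin{equation}
u_k=\frac{b_k-\sqrt{\mu_k}\,a_k^\dagger}{\sqrt{1-\mu_k}},\qquad
u_k'=\frac{a_k-\sqrt{\mu_k}\,b_k^\dagger}{\sqrt{1-\mu_k}} .
\label{null}
\end{equation}
The $u_k$ are the modes that the joint receivers of Refs.~\cite{tw,sz} measure. Tests on such modes also appear in codes assisted by operations that preserve positivity of the partial transpose~\cite{bp}, a larger class than we allow.

By Eq.~(\ref{link}), the modes $u$ are in the coherent state with amplitudes $\tilde\alpha_k=\alpha_k/\sqrt{1-\mu_k}$. As $N\to\infty$, we have $1-\mu_k\to\eta_k$. The function $z\mapsto\bra z\Lambda'\ket z$ is continuous and vanishes at infinity, because $\Lambda'$ has finite rank. Hence $\bra{\tilde\alpha}\Lambda'\ket{\tilde\alpha}\to\bra{\hat\alpha}\Lambda'\ket{\hat\alpha}$ uniformly in $\alpha$.

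Let $\tilde\Pi_l$ act as $\Pi_l$ on the modes $u$ and as the identity on $u'$. Although this projector has infinite rank, its partial trace is small:
\begin{equation}
\Tr_B\tilde\Pi_l=\Tr\Pi_l\,\prod_k(1-\mu_k)\;1_A .
\label{ptrace}
\end{equation}
To see this, take any state $\rho_A$ and write $1_B=\int\ket z\bra z\,dz$, with $dz=\prod_kd^2z_k/\pi$. In the state $\rho_A\otimes\ket z\bra z$, the modes $u$ are in a fixed state $\sigma$ displaced by $z_k/\sqrt{1-\mu_k}$. The displacement operators obey $\int D(z)\sigma D(z)^\dagger dz=1$. Rescaling $z$ therefore gives $\Tr[(\rho_A\otimes1_B)\tilde\Pi_l]=\Tr\Pi_l\prod_k(1-\mu_k)$, which is Eq.~(\ref{ptrace}).

It remains to pass to finite dimensions. Given $\zeta'>0$, fix $N$ so large that the uniform error above is at most $\zeta'$ and $r\prod_k(1-\mu_k)\le re^{-C}+\zeta'$. Let $\rho_0$ be the shared state under $P_0$. Choose a finite-rank projector $Q_l^0\le\tilde\Pi_l$ with $\Tr(\tilde\Pi_l-Q^0_l)\rho_0\le\zeta'$. Truncating a basis of its range in photon number and orthonormalizing gives a projector $Q_l$ with $\|Q_l-Q_l^0\|_1\le\zeta'$, supported below some photon number cut-off. Use one cut-off for all $l$.

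Alice and Bob each check whether their light lies below the cut-off, and raise the alarm if it does not. This leaves $\Tr Q_l\rho$ unchanged. They then apply the Lemma to $Q_l$, for which it holds with $x'=x+2d\zeta'$ in place of $x$. Averaging (\ref{three}) over $l$ gives
\[
f'(\alpha)\le\bra{\hat\alpha}\Lambda'\ket{\hat\alpha}+2\zeta'+x'\le f(\alpha)+2\zeta'+x' .
\]
It also shows that the probability in (b) is at least $\Tr\Lambda'\omega-3\zeta'-2\sqrt{2x'}$, and that the probability in (c) is at most $2x'$. Using (\ref{rank}) and taking $\zeta'$ small proves the theorem. \hfill$\square$
\medskip

The cost of the conversion is small. On a quiet link with $e^C\ge2^{50}$, take $r=1$, $d=\lfloor2^{-50}e^C\rfloor$ and $\zeta$ small. The key is then about 50 bits short of capacity, however large $m$ may be. The false alarm probability rises by less than $10^{-7}$, and the miss probability of every waveform by less than $10^{-15}$. There is no threshold at 3~dB of loss. As in reverse reconciliation~\cite{rev}, this is because the message travels from Bob to Alice.

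We now consider (i) deterministic waves and (ii) stochastic backgrounds on an otherwise quiet link. For (i), put $\lambda=\sum_k|\alpha_k|^2/\eta_k$. If the waveform is known, Eq.~(\ref{effect}) reduces detection to distinguishing two pure states. At false alarm probability $\varepsilon\le e^{-\lambda}$, the least possible miss probability is~\cite{helstrom}
\begin{equation}
\Big[\sqrt{(1-\varepsilon)e^{-\lambda}}-\sqrt{\varepsilon(1-e^{-\lambda})}\,\Big]^2 .
\end{equation}
If the waveform is unknown, the choice $\Lambda=\ket0\bra0$ gives no false alarms and a miss probability $e^{-\lambda}$ for all waveforms at once. No detector without false alarms does better, since $\bra0\Lambda\ket0=1$ forces $\Lambda\ge\ket0\bra0$. The proof of Theorem~1 applies to any operator $0\le\Lambda\le1$, so QUEST protocols reach both limits up to the stated errors.

For (ii), Theorem~1 applies to any spectrum and any correlations. To obtain matching bounds on the key, we specialize to a \emph{background of strength} $s=(s_k)$, meaning independent circular Gaussian amplitudes with $\mathbb E|\alpha_k|^2=s_k$. This describes a stationary Gaussian wave, observed for a long time on the upper sidebands in Eq.~(\ref{coupling}), with
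\begin{equation}
s_k=\frac\Gamma8\Big(\frac{\omega_0L}{c}\Big)^2
\Big[\frac{\sin(\pi\nu_kL/c)}{\pi\nu_kL/c}\Big]^2S_h(\nu_k),
\end{equation}
where $S_h$ is the one-sided strain spectrum. Write $\beta(s)$ for the miss probability. The average of $\ket{\hat\alpha}\bra{\hat\alpha}$ is a thermal state, and keeping only its vacuum term shows that every detector obeys
\begin{equation}
\beta(s)\ge f(0)\prod_k(1+s_k/\eta_k)^{-1},
\label{global}
\end{equation}
with equality for $\Lambda=\ket0\bra0$.

To see what a key costs, consider an arbitrary QUEST protocol. Fix its public transcript $w$ and the key values $j$ and $j'$. Alice's operations then form a completely positive map that has no quantum input and emits the $m$ modes, in an unnormalized state $X_{wj}$. Bob's operations form a positive operator $Y_{wj'}\le1$ on the modes he receives. Put $X_w=\sum_jX_{wj}$ and $Y_w=\sum_jY_{wj}$. If $\mathcal N_s$ is the link averaged over the background, then
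\begin{equation}
\beta(s)=\sum_w\Tr[Y_w\,\mathcal N_s(X_w)] .
\label{product}
\end{equation}
Here and below, $w$ runs over the transcripts with no alarm.

On a quiet link we give Eve the transcript and the lost light. The loss acts as the isometry $V\ket z=\ket{\sqrt\tau z}\ket{\sqrt\eta z}$, with products taken mode by mode. When both keys equal $j$, Eve's unnormalized state is $\rho_{wj}=\Tr_B[Y_{wj}VX_{wj}V^\dagger]$. We measure the quality of the key by its squared fidelity $p$ with an ideal key,
\begin{equation}
\sqrt p=\sup_\sigma\;d^{-1/2}\sum_{w,j}F(\rho_{wj},\sigma_w),\qquad
F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1 ,
\label{quality}
\end{equation}
where $\sigma_w\ge0$ and $\sum_w\Tr\sigma_w=1$. The Cauchy--Schwarz inequality gives $p\le f(0)$. In the protocol of Theorem~1, $p$ is at least the probability in (b), because measuring the pair cannot lower a fidelity.

\medskip
\noindent\textbf{Theorem 2.} \emph{Any QUEST protocol that gives a $d$-valued key of quality $p$ on a quiet link misses the background of strength $s_k=\tau_k$ with probability}
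\begin{equation}
\beta(\tau)\ge p\,d\,e^{-C} .
\label{floor}
\end{equation}

\noindent Replacing $\beta(\tau)$ by $1$ recovers the strong converse for key distribution on a pure-loss link~\cite{wtb}. As in Refs.~\cite{plob,wtb}, the idea is to compare the link with one that breaks entanglement. Here the comparison link is itself produced by a gravitational wave.

\medskip
\noindent\emph{Proof.} The background $s=\tau$ acts exactly like an eavesdropper who makes a heterodyne measurement and resends a coherent state:
\begin{equation}
\mathcal N_\tau(X)=\int\bra zX\ket z\;\ket{\sqrt\tau z}\bra{\sqrt\tau z}\,dz .
\label{resend}
\end{equation}
Indeed both sides send the coherent state $\ket y$ to $\ket{\sqrt\tau y}$ displaced by Gaussian noise of variance $\tau$, and a channel is fixed by its action on coherent states.

The Hilbert--Schmidt operator $\chi=Y_{wj}^{1/2}VX_{wj}^{1/2}$ purifies $\rho_{wj}$. By Uhlmann's theorem~\cite{uhlmann}, $F(\rho_{wj},\sigma_w)$ is the supremum of $|\Tr\xi^\dagger\chi|$ over operators $\xi$ with $\Tr_B\xi\xi^\dagger=\sigma_w$. Evaluating the trace in coherent states,
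\[
\Tr\xi^\dagger\chi=\int\bra zX_{wj}^{1/2}\,\xi^\dagger
\big(Y_{wj}^{1/2}\ket{\sqrt\tau z}\otimes\ket{\sqrt\eta z}\big)\,dz .
\]
For any vectors $y$ and $e$ we have $\|\xi^\dagger(y\otimes e)\|^2\le\|y\|^2\bra e\sigma_w\ket e$. Therefore
\[
F(\rho_{wj},\sigma_w)\le\int\Big[\bra zX_{wj}\ket z\,
\bra{\sqrt\tau z}Y_{wj}\ket{\sqrt\tau z}\,
\bra{\sqrt\eta z}\sigma_w\ket{\sqrt\eta z}\Big]^{1/2}dz .
\]
Apply the Cauchy--Schwarz inequality to the sum over $j$, and then to the sum over $w$ together with the integral. This gives
\[
\Big[\sum_{w,j}F(\rho_{wj},\sigma_w)\Big]^2\le
\Big[\sum_w\int\bra zX_w\ket z\bra{\sqrt\tau z}Y_w\ket{\sqrt\tau z}\,dz\Big]
\Big[\sum_w\int\bra{\sqrt\eta z}\sigma_w\ket{\sqrt\eta z}\,dz\Big].
\]
The first factor is $\beta(\tau)$, by (\ref{product}) and (\ref{resend}). The second is $\prod_k\eta_k^{-1}=e^C$. So $p\,d\le\beta(\tau)e^C$. \hfill$\square$
\medskip

For $r=1$, the term $x$ in Theorem~1(a) thus cannot be replaced by anything smaller than $px$. To see this, simulate a detector with $\Lambda=\ket0\bra0$, for which $\beta(\tau)=e^{-C}$, and let $d$ be large.

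From now on let the modes be identical, with transmissivity $\tau$ and loss $\eta$. A search does not know the strength of the background, so we ask it to detect every strength from some threshold $s\le\tau$ upwards. Let $\beta_*=\sup_{s'\ge s}\beta(s')$. By (\ref{global}) and (\ref{floor}), every QUEST protocol obeys
\begin{equation}
\beta_*\ge p\,\max\big\{(1+s/\eta)^{-m},\;d\,\eta^m\big\}.
\label{lower}
\end{equation}
Theorem~1 with $\Lambda=\ket0\bra0$ and $r=1$ gives a protocol with
\begin{equation}
\beta_*\le(1+s/\eta)^{-m}+d\,\eta^m+\zeta,\qquad p\ge1-3\sqrt{d\,\eta^m}-\zeta .
\label{upper}
\end{equation}
As $\zeta\to0$, these bounds agree to within a factor $2/p$ at every block length.

Call a pair $K,\mathcal E\ge0$ \emph{attainable} if there are protocols with $m\to\infty$, $p\to1$, $\ln d\ge mK-o(m)$ and $\beta_*\le e^{-m\mathcal E+o(m)}$.

\medskip
\noindent\textbf{Corollary.} \emph{For $0<s\le\tau$, the attainable key rates and detection exponents are exactly those with}
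\begin{equation}
\mathcal E\le\ln(1+s/\eta),\qquad K+\mathcal E\le\ln(1/\eta).
\label{region}
\end{equation}

\noindent Necessity follows from (\ref{lower}), even if $p$ is only bounded away from zero. For sufficiency take $d=\max\{1,\lfloor e^{mK}/m\rfloor\}$ and $\zeta=\eta^m$ in (\ref{upper}). So each nat of detection exponent costs one nat of key, until the quantum limit (\ref{global}) is reached. A related inequality, in which a one-way error exponent adds to a remaining entanglement, was found by Li and Winter~\cite{lw}.

Since $1+s/\eta\le1/\eta$ is equivalent to $s\le\tau$, separated observers reach the exponent in (\ref{global}) throughout this range. Beyond it they cannot, even if they know $s$ and want no key.

\medskip
\noindent\textbf{Theorem 3.} \emph{For $s>\tau$, every QUEST protocol obeys $\beta(s)\ge f(0)\,Z(s)^{-m}$, where}
\begin{equation}
Z(s)=\begin{cases}\dfrac{1+\tau^2+\eta s}{1-\tau^2},&\tau<s\le2\tau/\eta,\\[2ex]
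1+s,&s\ge2\tau/\eta .\end{cases}
\end{equation}
\emph{In both ranges $Z(s)<1+s/\eta$. In the second the bound is attained, with $f(0)=1$, when Alice sends vacuum and Bob counts photons.}

\medskip
\noindent\emph{Proof.} We use partial transposition, a standard way to bound local protocols~\cite{rains}. For one mode, the characteristic function of $\mathcal N_s(X)^T$ is
\begin{equation}
\chi_X(-\sqrt\tau\,\bar z)\,e^{-(\eta/2+s)|z|^2},\qquad\chi_X(z)=\Tr XD(z).
\label{char}
\end{equation}
Let $\mathcal C$ be the two-mode squeezer with output $\sqrt\tau\,b^{{\rm in}\dagger}+\sqrt{1+\tau}\,e$, where $e$ is an auxiliary mode and the other output is discarded. For $|q|<1$, the trace-class operator $\theta_q=(1-q)\sum_nq^n\ket n\bra n$ has characteristic function $\exp[-(1+q)|z|^2/2(1-q)]$. Comparison with (\ref{char}) shows that, for every $s\ge0$,
\[
\mathcal N_s(X)^T=\mathcal C(X\otimes\theta_{q_s}),\qquad q_s=\frac{s-\tau}{1+s}\in(-1,1).
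\]
The same identity holds for $m$ modes. Insert it in (\ref{product}) and use $1-q_s=(1+\tau)/(1+s)$. This gives
\[
(1+s)^m\beta(s)=(1+\tau)^m\sum_{n\ge0}c_nq_s^n,\qquad
c_n=\sum_w\Tr\big[Y_w^T\,\mathcal C^{\otimes m}(X_w\otimes P_n)\big]\ge0,
\]
where $P_n$ projects onto $n$ photons in the auxiliary modes. The $c_n$ grow at most polynomially, so the series converges absolutely.

It follows that $(1+s')^m\beta(s')\le(1+s)^m\beta(s)$ whenever $|q_{s'}|\le q_s$. Applying (\ref{global}) at $s'$, we find
\[
\beta(s)\ge f(0)\Big[\frac{(1+s)(1+s'/\eta)}{1+s'}\Big]^{-m}.
\]
If $s\ge2\tau/\eta$, then $q_s\ge\tau=|q_0|$ and we take $s'=0$. Otherwise we take $s'=(\tau-q_s)/(1+q_s)$, for which $q_{s'}=-q_s$. In each case the bracket equals $Z(s)$.

The first branch of $Z$ meets $1+s/\eta$ at $s=\tau$ and has the smaller slope $1/(1+\tau)$. The second is clearly below $1+s/\eta$. Finally, with vacuum input Bob receives a thermal state, and he counts no photons with probability $(1+s)^{-m}$. \hfill$\square$
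\medskip

To put these results in terms of strain, consider a wave of amplitude $h_0$ and frequency well below $c/L$, read out on one sideband. Equation~(\ref{coupling}) gives
\begin{equation}
h_0=\frac{4c}{\omega_0L}\sqrt{\frac{\eta\lambda}{\Gamma T}} ,
\end{equation}
and $\lambda=3$ gives detection with probability $95\%$. The values $\Gamma=10^8\,{\rm s}^{-1}$ and $T=10^3\,$s of Ref.~\cite{tbu}, with $L=48\,$km and a wavelength of $1\,\mu$m, give $h_0\simeq7\times10^{-17}\sqrt\eta$. The far smaller estimate in Ref.~\cite{tbu} took shot noise to be absent. On a lossy link it returns through the vacuum $v_k$, and entanglement lowers its power only by the factor $\eta$.

Classical noise enters Theorem~1 through the rank $r$. Suppose it forms a background of strength $n_0$. Then $\omega$ is a product of thermal states, each with entropy $H=(y+1)\ln(y+1)-y\ln y$, where $y=n_0/\eta$. By the law of large numbers, $\delta_r\to0$ for some $r=e^{mH+o(m)}$. Any exponent $\mathcal E$ that an unrestricted detector attains against this noise is therefore attained by a QUEST protocol with key rate $K$, provided $K+\mathcal E<\ln(1/\eta)-H$. We do not claim that this condition is necessary.

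The protocol also works without a carrier, as in the original proposal. Suppose the wave multiplies Bob's mode $k$ by a phase $e^{i\varphi_k}$. In the undisturbed state, $u_k$ is in its vacuum and $u_k'$ is thermal with $\eta N$ photons. Writing $\mu=\tau N/(N+1)$, the phase replaces $u_k$ by
\[
\frac{(e^{i\varphi_k}-\mu)\,u_k+\sqrt\mu\,(e^{i\varphi_k}-1)\,u_k'^\dagger}{1-\mu},
\]
which is thermal with mean photon number
\begin{equation}
n_k=4\sin^2(\varphi_k/2)\,\frac{\tau N(N+1)}{1+\eta N}.
\end{equation}
The Lemma and Eq.~(\ref{ptrace}), applied to the vacuum projector, bound the miss probability by $\prod_k(1+n_k)^{-1}+d(1-\mu)^m+\zeta$. For $\eta N\gg1$, $n_k$ is close to $1/\eta$ times the count that a laser beam with $N$ photons per mode would give after nulling.

Finally, consider Bell's inequalities. Take $d$ to be a power of two, so that Alice and Bob retain qubit pairs. By Theorem~1(c), conditional on no alarm, each pair has infidelity at most $(2x+\zeta)/f'$, where $f'$ is the probability of no alarm. The operator of Clauser, Horne, Shimony and Holt~\cite{chsh} has eigenvalue $2\sqrt2$ on the ideal pair and is bounded below by $-2\sqrt2$. Hence
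\begin{equation}
S\ge2\sqrt2\,\Big[1-\frac{2(2x+\zeta)}{f'}\Big].
\end{equation}
The retained pairs violate the inequality almost maximally whenever $f'\gg x+\zeta$. In this optimal protocol the wave shows itself in the alarm, while the pairs that survive remain fit for use.

We have shown that, within the model (\ref{link}), a QUEST detector can match any interferometer with the same modes, losses and coupling to the wave, and can distribute a key at nearly full capacity while doing so. The construction needs strong squeezing, a lossless idler memory and collective measurements for which we give no efficient implementation. The trade-off (\ref{region}) assumes a background of unknown strength that drives both quadratures of each mode. Three cases remain open: the trade-off when the strength is known, the trade-off when only one quadrature is driven, and the exact exponent for $\tau<s<2\tau/\eta$.

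\end{document}
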